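# On the impossibility of a logic for polynomial-time model-agnostic queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A query about a neural network is model-agnostic if its answer depends only on the function that the network computes. Grohe asked whether some language expresses exactly the model-agnostic queries computable in polynomial time. This is the counterpart, for neural networks, of the question of a logic for PTIME. We show that no such language exists in Gurevich's sense, assuming quasi-polynomially secure indistinguishability obfuscation and one-way permutations, and that E requires exponential-size circuits. The result holds for networks with one input and one output, and persists if evaluation may take quasi-polynomial time. Under the same assumptions we treat the weaker notion of language in which no explicit time bounds are supplied: such a language exists if and only if there is a p-optimal propositional proof system. An unconditional impossibility result would separate P from NP.

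## 1 Introduction

There are three things one would like from a language for asking what a neural network computes.

- Its queries should be *model-agnostic*. Replacing a network by another one for the same function should never change an answer.
- It should be *tractable*. Every query should compile into an algorithm with a polynomial time bound.
- It should be *complete*. Every model-agnostic query that has a polynomial-time algorithm should be expressible.

Grohe, Standke, Steegmans and Van den Bussche [14, 15] approach these goals with logics for weighted structures. Their scalar fixpoint logic sIFP(SUM) has polynomial data complexity, and it is complete on networks with polynomially bounded reduced weights. Its sentences need not be model-agnostic, however, and on general networks even the full logic IFP(SUM) is incomplete. Grohe [13, Section 5] therefore asks whether any language expresses precisely the polynomial-time model-agnostic queries.

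With graphs in place of networks, and isomorphism in place of functional equivalence, this is the central problem of descriptive complexity [8, 16]. Gurevich conjectured that the answer for graphs is negative.

We prove the analogue of his conjecture for neural networks, under standard assumptions from cryptography and derandomisation (Theorem 4.1). The theorem concerns all languages, whatever their syntax. It even excludes languages with a quasi-polynomial evaluation bound. Complete languages of that kind do exist for graphs, by Babai's canonical form [1].

The proof is a diagonal argument. To every Turing machine $M$ we attach small networks that contain a hidden bit. If $M$ does not halt, the bit can be recovered in polynomial time from *every* network for the same function, and this procedure extends to a model-agnostic query on all networks. If $M$ halts quickly, there are larger networks for the same functions from which the bit cannot be recovered efficiently. We let $M$ search the given language for a query that recovers the bit from the small networks. If it found one, it would halt, and the query would also recover the bit from the large networks. So it finds none, although such a query exists.

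We then consider languages whose algorithms run in polynomial time but come without explicit bounds. Under the same assumptions, a complete language of this kind exists exactly if there is a p-optimal propositional proof system (Theorem 5.1). Krajíček and Pudlák [24] conjectured that there is none.

After related work in Section 2 and preliminaries in Section 3, Sections 4 and 5 treat the two kinds of language. Section 6 lists open questions. Proofs omitted from the text are in the appendix.

## 2 Related work

Particular candidate logics for PTIME have been refuted, from fixpoint logic with counting [7] to, recently, choiceless polynomial time [27]. The inexpressibility results in [15] are also of this kind. Nash, Remmel and Vianu [26] distinguish the two notions of language used here. Chen and Flum [9] show that one specific logic captures PTIME, in the weaker sense, exactly if a p-optimal proof system exists. The positive half of Theorem 5.1 follows their approach. Our converse concerns every language.

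Barak et al. [3] constructed functions that reveal a secret to anyone holding a circuit for them. Holmgren [18] showed that a secret may be exposed by small obfuscations and hidden by padded ones. We need the critical size to be controlled by an arbitrary computation. We also need the recovery procedure to be model-agnostic on all networks, including malformed ones.

Several techniques are borrowed. The use of incompressibility, and of a long mask for simulating a long output, comes from [2, 19]. Punctured programs are from [29], and proofs with an alternative witness are from [10]. Witness-indistinguishable proofs have been combined with unsatisfiable formulas by Ilango [20], and with circuit lower bounds by Hirahara and Ilango [17]. Section 5 uses the time-lock argument of [5]. Our self-reference resembles Messner's argument against optimal algorithms [25].

## 3 Preliminaries

### 3.1 FNNs and model-agnostic queries

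A *network* is a feedforward neural network (FNN) as in [15], with one input, one linear output, ReLU activations and rational weights. We write $f^N:\mathbb R\to\mathbb R$ for its function and $\|N\|$ for its *size*, the length of its encoding. Networks can be evaluated at rational points in polynomial time.

A *query* is a set of networks. It is *model-agnostic* if membership of $N$ depends only on $f^N$. An algorithm is model-agnostic if it decides such a query.

### 3.2 Query languages

**Definition 3.1.** A *clocked language* is a recursively enumerable set of pairs $(E,p)$, where $E$ is a model-agnostic algorithm and the polynomial $p$ bounds its running time. An *unclocked language* is a recursively enumerable set of model-agnostic algorithms, each running in polynomial time. A language is *complete* if every polynomial-time model-agnostic query is decided by one of its algorithms.

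A logic capturing these queries in the sense of [16] has a decidable set of sentences and a compiler from sentences to clocked machines. It therefore yields a complete clocked language.

**Example 3.2.** Equivalence of networks is in coNP. If P = NP, we can thus compute the first network equivalent to a given one, in order of length and then lexicographically, in polynomial time. Composing this map with all clocked machines gives a complete clocked language.

### 3.3 FNNs as bit tables

Given $k$ and $0\le i\le 2k$, *row $i$* of $N$ is the infinite string whose bit $j\ge0$ is 1 iff $f^N((2k+1)j+i)>0$. We say that $N$ has *parameter $k$* if $f^N(1/2)=2^k$. In that case $k\le\|N\|^{O(1)}$. Let $\Lambda(x)=\max(0,1-4|x|)$.

**Lemma 3.3.** *Given $k$ in unary and a Boolean circuit accepting a set $S\subseteq\{0,\dots,2^d-1\}$, one can construct in polynomial time a network for the function*
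$$2^k\Lambda(x-1/2)+\sum_{a\in S}\Lambda(x-a).$$

We use this lemma to build networks with a prescribed parameter and prescribed rows, continued by zeros. The resulting real function does not depend on which circuit describes the rows.

### 3.4 Assumptions

A circuit *computes* a string if it maps each position to the bit at that position. The *density* of a string is its fraction of ones.

**Assumption H.** Some language in $\mathrm E=\mathrm{DTIME}(2^{O(n)})$ requires circuits of size $2^{\Omega(n)}$ at all large input lengths.

This has the following consequences [21, 31].

- **(H1)** In time $s^{O(1)}$ one can list a multiset $\mathcal P_s\subseteq\{0,1\}^s$ on which the acceptance frequency of every circuit of size at most $s$ is within $1/s$ of its acceptance probability.
- **(H2)** For each constant $a$ and all large powers of two $t$, one can compute in time $t^{O(1)}$ a string $H_t$, whose length is a fixed power of $t$, such that $H_t\oplus e$ has density at least $1/3$ whenever $e$ has a circuit of size at most $t^a$.

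The security parameter $k$ is always a power of two, and *quasi-polynomial* means $2^{(\log k)^{O(1)}}$. We write $X\approx Y$ if every circuit family of quasi-polynomial size distinguishes $X$ from $Y$ with advantage eventually below every inverse quasi-polynomial.

**Assumption C.** Indistinguishability obfuscation for circuits and one-way permutations exist with this level of security.

Subexponentially secure obfuscation is constructed from well-studied assumptions in [22]. Section 4 uses Assumption C only through the tools below. Their algorithms run in polynomial time, and their output lengths depend only on input lengths. Correctness holds for *all* coins. Security holds for all sequences of inputs of quasi-polynomial size, so we may chain quasi-polynomially many applications.

- **(C1) Obfuscation.** The random circuit $\mathsf{Obf}(C)$ is equivalent to $C$. If $C,C'$ are equivalent and of equal size, then $\mathsf{Obf}(C)\approx\mathsf{Obf}(C')$.
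- **(C2) Commitments** [12]. For a bit $b$ and $\omega\in\{0,1\}^k$, the string $\mathsf{Com}(b;\omega)$ determines $b$. For uniform $\omega$, we have $\mathsf{Com}(0;\omega)\approx\mathsf{Com}(1;\omega)$.
- **(C3) Puncturable pseudorandom functions** [29]. A key $K\in\{0,1\}^k$ defines bits $G_K(x)$ for $0\le x<2^{k^2}$. We write $G(K,m)$ for the first $m$ of them. For uniform $K$ and quasi-polynomial $m$, this string is indistinguishable from uniform. For each $x$ there is a punctured key that evaluates $G_K$ everywhere except at $x$, and given which $G_K(x)$ is indistinguishable from a uniform bit.
- **(C4) Witness encryption** [11]. A message $\mu$ can be recovered from $\mathsf{Enc}(D,\mu)$ using any input accepted by the circuit $D$. If $D$ is unsatisfiable, encryptions of messages of equal length are indistinguishable. One obtains this by obfuscating the circuit that returns $\mu$ on inputs accepted by $D$, and zeros otherwise.
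- **(C5) Non-interactive witness-indistinguishable proofs** [6]. From a witness for an NP statement one can sample a proof that a deterministic verifier accepts. False statements have no accepted proof. Proofs made from two witnesses for the same statement are indistinguishable.
- **(C6) Garbling** [4]. Let $A$ be a program that prints $z$ within $T\ge|A|$ steps, and let $r\in\{0,1\}^k$. There is a string $Z=\mathsf{Garble}(A,T;r)$ with $\mathsf{Eval}(Z)=z$. Its length is a power of two, determined by and polynomial in $k$ and $T$. Each bit is computable in time polynomial in $k$, $|A|$ and $\log T$. For uniform $r$ and quasi-polynomial $T$, we have $Z\approx\mathsf{GSim}(z)$. The simulator knows only $k,T,z$, and $\mathsf{Eval}(\mathsf{GSim}(z))=z$.

The reductions behind these tools lose only polynomial factors, so they preserve quasi-polynomial security. In (C5), a randomised verifier can be made deterministic by (H1). A completeness error is removed by sending the witness itself whenever the sampled proof fails.

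For (C6), apply Yao's scheme with point-and-permute to the tableau circuit of a universal machine, with input $A$, and read the wire labels from $G_r$. The wiring is computable in time polylogarithmic in $T$, and a garbled gate depends only on the labels of three wires. We only use $T\le 2^{O(k)}$, so $G_r$ supplies enough bits.

## 4 Clocked languages

**Theorem 4.1.** *Assume H and C. Fix an integer $\gamma\ge2$ and let $q(n)=2^{\lceil\log n\rceil^\gamma}$. Let $\mathcal L$ be a recursively enumerable set of pairs $(E,d)$, where $E$ is a model-agnostic algorithm that stops within $d\cdot q(\|N\|)$ steps on every $N$. Then some polynomial-time model-agnostic query is decided by no algorithm in $\mathcal L$.*

*In particular, there is no complete clocked language.*

The last statement follows because, given a polynomial $p$, we can compute $d$ with $p\le d\cdot q$. Assumptions H and C are in force throughout this section.

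### 4.1 Sparse strings

Our query must check that exponentially long rows are nearly correct. Comparing an estimated error rate with a fixed threshold would not be model-agnostic, since the estimate depends on the size of the network. We use thresholds that increase with the precision.

**Lemma 4.2.** *Among the strings whose length is a power of two there is a set of* sparse *strings with the following properties.*

1. *All-zero strings are sparse, and sparse strings have density at most $1/100$.*
2. *Sparseness is decidable in polynomial time from any circuit computing the string.*

*Proof.* Let $e$ have length $2^d$, and put $s_i=4^i\max(d,200)$ for $i\ge0$. Let $\mu_i$ be the average of $e$ over the positions given by the first $d$ bits of the members of $\mathcal P_{s_i}$. Call $e$ sparse if
$$\mu_i\le \frac1{100}-\frac2{s_i}\qquad\text{for all } i.$$
The $\mu_i$ converge to the density of $e$, which gives (1).

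Suppose that $e$ has a circuit of size at most $s_i$ and that the $i$th inequality holds. Then for $j>i$,
$$\mu_j\le\mu_i+\frac1{s_i}+\frac1{s_j}\le\frac1{100}-\frac1{s_i}+\frac1{s_j}\le\frac1{100}-\frac3{s_j}.$$
So only the inequalities up to $i$ need checking. ∎

### 4.2 Packages

Let $k$ and $t$ be powers of two with $k_0\le k\le t\le k2^k$. All lengths below are $t^{O(1)}$. The constant $k_0$ is chosen last, large enough that all positions and row addresses lie below $2^{k^2}$.

Call a string *$t$-simple* if it has a circuit of size at most $t^a$. Since positions have at most $k^2$ bits, we can fix an absolute constant $a$ such that the following strings are $t$-simple:

- every substring of $x\oplus y$, where $x$ is a prefix of a row of a network of size at most $t$, and $y$ lists the values of some $G_K$ along an arithmetic progression;
- every garbling of a program of length at most $k^2$.

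Take $H_t$ from (H2) for this $a$, and let $h$ be its length. Let $T=t^{a'}$, where the constant $a'$ is fixed in Section 4.3. Let $n$ be the length of a garbling with time bound $T$, and let $\mathbb F$ be the field with $2n$ elements, written as bit vectors.

For $Z\in\{0,1\}^n$, the string $\mathsf{Code}(Z)$ consists of the *blocks*
$$\Big\langle\sum_{i=1}^n Z_ix^{i-1},\,y\Big\rangle\cdot H_t\qquad(x,y\in\mathbb F),$$
with the inner product taken modulo 2. This is a binary linear code of length $m=4n^2h$. The second part of the next lemma will prevent a small network from turning one codeword into another.

**Lemma 4.3.**

1. *For each $W\in\{0,1\}^m$ there is at most one $Z$ such that $W\oplus\mathsf{Code}(Z)$ has density at most $1/100$. It can be found in time $t^{O(1)}$.*
2. *If $Z\ne0$ and every block of $e$ is $t$-simple, then $\mathsf{Code}(Z)\oplus e$ has density at least $1/12$.*

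We split a codeword into a short *package* and a long pseudorandom pad,
$$\mathsf{pad}(K)=\big(G_K(jn+n)\big)_{0\le j<m}.$$

**Lemma 4.4.** *There are deterministic algorithms $\mathsf{Pack}$ and $\mathsf{Unpack}$ and a randomised algorithm $\mathsf{PSim}$, all running in time $t^{O(1)}$, with the following properties. Let $B$ be a circuit of size at most $t^a$ computing $Z\in\{0,1\}^n$. Let $K,\rho\in\{0,1\}^k$ and $\Pi=\mathsf{Pack}(B;K,\rho)$.*

1. *The length of $\Pi$ depends only on $k,t$. The exponent in the running time of $\mathsf{Pack}$ does not depend on $a'$.*
2. *$\mathsf{Unpack}$ maps every string of that length to $\{0,1\}^m$, and $\mathsf{Unpack}(\Pi)=\mathsf{Code}(Z)\oplus\mathsf{pad}(K)$.*
3. *For quasi-polynomial $t$ and uniform $K,\rho$, we have $(\Pi,\mathsf{pad}(K))\approx\mathsf{PSim}(Z)$.*

### 4.3 Networks with a hidden bit

Fix a Turing machine $M$. Call a power of two $k$ *admissible* if $k\ge\max(k_0,|M|)$. For such $k$ there are *levels* $\ell=1,\dots,k$. At level $\ell$ we use Section 4.2 with $t=t_\ell=k2^\ell$, and write $h_\ell,m_\ell,T_\ell$ for the associated numbers.

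A *state* is a triple $\sigma=(b,\omega,s)$, where $b$ is a bit and $\omega,s\in\{0,1\}^k$. We split
$$G(s,6k)=(s',K^F,K^R,\rho,r,v)$$
into strings of length $k$, and call $\sigma'=(b,\omega,s')$ the *successor* of $\sigma$.

We define packages $\Pi_\ell(\sigma)$ by downward recursion, starting with the empty string $\Pi_{k+1}(\sigma)$.

For $F\in\{0,1\}^{h_\ell}$, let $D_{\ell,F}$ be the circuit that accepts the padded encoding of $N$ iff $\|N\|\le t_\ell$ and the first $h_\ell$ bits of row $2\ell-1$ of $N$ differ from $F$ in at most a $1/100$ fraction of positions. Let $\Psi_\ell(c,F,\Pi,y)$ be the NP statement that one of the following holds.

- **(i)** For some state $\sigma'=(b,\omega,s')$ and coins $u$,
$$c=\mathsf{Com}(b;\omega),\qquad\Pi=\Pi_{\ell+1}(\sigma'),\qquad y=\mathsf{Enc}(D_{\ell,F},\sigma';u).$$
- **(ii)** For some key $K$, we have $F=H_{t_\ell}\oplus G(K,h_\ell)$.

A row of a network of size at most $t_\ell$, added to $G(K,h_\ell)$, is $t_\ell$-simple and hence far from $H_{t_\ell}$. Therefore
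$$\text{if (ii) holds, then $D_{\ell,F}$ is unsatisfiable.}\tag{4.1}$$

The program $A_\ell(\sigma)$ has the data $M,k,\ell,\sigma',K^F,v$. If $M$ halts on input $k$ within $t_\ell$ steps, it prints the empty string. Otherwise it prints the *token* $(F,\Pi,y,\pi)$, where
$$F=G(K^F,h_\ell),\qquad\Pi=\Pi_{\ell+1}(\sigma'),\qquad y=\mathsf{Enc}(D_{\ell,F},\sigma'),$$
and $\pi$ is a proof of $\Psi_\ell(\mathsf{Com}(b;\omega),F,\Pi,y)$ made from the witness for (i). The coins for $y$ and $\pi$ are disjoint parts of $G_v$.

Let $B$ be the circuit, given by (C6), for $\mathsf{Garble}(A_\ell(\sigma),T_\ell;r)$. We put
$$\Pi_\ell(\sigma)=\mathsf{Pack}(B;K^R,\rho).$$

It remains to fix the time bound. By the recursion theorem, all programs $A_\ell(\sigma)$ share one piece of code and differ only in $O(k)$ bits of data. Computing $\Pi_{\ell+1}(\sigma')$ requires writing down the next program, but not running it. By Lemma 4.4(1), the program $A_\ell(\sigma)$ thus runs in time $t_\ell^{O(1)}$ with an exponent independent of $a'$. We choose $a'$ larger than that exponent.

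Finally, let $\sigma_1=\sigma$, let $\sigma_{\ell+1}$ be the successor of $\sigma_\ell$, and let $K^F_\ell,K^R_\ell$ be the keys derived from $\sigma_\ell$. The network $N_k(\sigma)$ has parameter $k$ and the following rows:

- row 0 is $\big(\mathsf{Com}(b;\omega),\Pi_1(\sigma)\big)$;
- row $2\ell-1$ is $F_\ell=G(K^F_\ell,h_\ell)$;
- row $2\ell$ is $R_\ell=\mathsf{pad}(K^R_\ell)$, of length $m_\ell$.

By Lemma 3.3, it is computable from $M,k,\sigma$ in time $k^{O(1)}$.

### 4.4 Recovering the bit

**Definition 4.5.** The query $Q_M$ rejects $N$ unless $N$ has an admissible parameter $k$. In that case, read $(c,\Pi_1)$ from the start of row 0. Let $\widetilde F_\ell$ be the first $h_\ell$ bits of row $2\ell-1$, and $\widetilde R_\ell$ the first $m_\ell$ bits of row $2\ell$.

For $\ell=1,\dots,k$ in turn, level $\ell$ *passes* if there is a string $Z$ such that:

1. $\mathsf{Unpack}(\Pi_\ell)\oplus\widetilde R_\ell\oplus\mathsf{Code}(Z)$ is sparse;
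2. $\mathsf{Eval}(Z)$ has the format of a token $(F,\Pi,y,\pi)$, and $\pi$ is an accepted proof of $\Psi_\ell(c,F,\Pi,y)$;
3. $F\oplus\widetilde F_\ell$ is sparse.

The string $Z$ is then unique by Lemma 4.3, and we continue with $\Pi_{\ell+1}=\Pi$. The query accepts iff all levels pass and $c$ is a commitment to 1.

The definition mentions only $f^N$, so $Q_M$ is model-agnostic. Followed literally, it takes time exponential in $k$.

**Lemma 4.6.** *A polynomial-time algorithm decides $Q_M$ on all networks whose parameter is an admissible $k$ on which $M$ does not halt. For such $k$, the query accepts $N_k(b,\omega,s)$ iff $b=1$.*

The algorithm follows the definition up to the first level with $t_\ell\ge\|N\|$. There it uses $N$ itself as the witness for decrypting $y$. The state it obtains predicts what all remaining levels will do.

**Lemma 4.7.** *Let $I$ be an infinite set of admissible numbers on which $M$ halts in quasi-polynomial time. For $k\in I$ there are networks $N_k^*(\sigma)$ of quasi-polynomial size, computing the same functions as the $N_k(\sigma)$, such that for uniform $\omega,s$,*
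$$N_k^*(0,\omega,s)\approx N_k^*(1,\omega,s)\qquad(k\in I).$$

These networks store the rows as explicit tables, up to the level at which $M$ halts. Once the keys are out of sight, the proof can switch each token to alternative (ii), whose encrypted message is hidden by (4.1).

### 4.5 Diagonalisation

*Proof of Theorem 4.1.* By the recursion theorem we may define $M$ using its own description. On an admissible input $k$, it enumerates $\mathcal L$ for $k$ steps. For each pair $(E,d)$ found with $|E|,d\le k$, it builds a circuit that takes a state $\sigma=(b,\omega,s)$ and tests whether
$$E(N_k(\sigma))=b.$$
Let $s_k\ge100$ be a common quasi-polynomial bound on the sizes of these circuits. The machine halts if one of them accepts every member of $\mathcal P_{s_k}$. In all other cases it runs forever. When it halts, it does so in quasi-polynomial time.

Suppose that $M$ halts on infinitely many $k$. For each of them, (H1) shows that the successful algorithm $E$ recovers $b$ from $N_k(\sigma)$ with probability at least $0.99$ over uniform $\sigma$. Being model-agnostic, it does the same from $N_k^*(\sigma)$. On those networks it can be implemented by a circuit of quasi-polynomial size. This contradicts Lemma 4.7.

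So there is a $k_1$ such that $M$ halts on no $k\ge k_1$. Let $Q$ accept the networks in $Q_M$ whose parameter is at least $k_1$. This query is model-agnostic, and it is decidable in polynomial time by Lemma 4.6.

Suppose that some $(E,d)\in\mathcal L$ decides $Q$. For large admissible $k$, the machine $M$ finds this pair, and its circuit accepts every state by Lemma 4.6. Then $M$ halts on $k$, a contradiction. ∎

**Corollary 4.8.** *Assume H and C. For every sound, recursively axiomatised theory of arithmetic there is a polynomial-time model-agnostic query none of whose clocked polynomial-time algorithms is provably model-agnostic.*

*Proof.* The provably model-agnostic clocked algorithms form a clocked language. ∎

*Remark 4.9.* The proof uses only polynomial-time evaluation and Lemma 3.3. It therefore applies to networks of any fixed input and output dimensions. It also applies to the semantic properties of Boolean circuits, where we encode the parameter $k$ by using $k^2$ inputs.

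## 5 Unclocked languages

A propositional proof system is *p-optimal* if the proofs of every other such system can be translated into it in polynomial time.

**Theorem 5.1.** *If there is a p-optimal propositional proof system, then there is a complete unclocked language. Under Assumptions H and C, the converse holds as well.*

For the first statement, the obstacle is that being model-agnostic up to a given size is a $\Pi_2^p$ condition. We replace it by a coNP condition, using the fact that a model-agnostic algorithm which separates two networks can find an input on which they differ.

For the converse, we use networks containing a proof that either a given formula is satisfiable or the network is large. The behaviour of a language on two distributions of such networks then certifies unsatisfiability. Both arguments are in the appendix.

## 6 Conclusion

Under Assumptions H and C, a query language for deep networks cannot be model-agnostic, tractable and complete at once. Dropping the explicit time bounds restores completeness only if the Krajíček–Pudlák conjecture fails.

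It remains open whether P ≠ NP alone implies Theorem 4.1, and whether the theorem holds for networks with two hidden layers and unbounded input dimension. The argument relies on representations of one function that differ greatly in size, so it does not apply to Gurevich's conjecture for graphs. Nor does it decide the conjecture of [15] that IFP(SUM) misses a query of linear first-order logic over the reals.

## References

1. L. Babai. Canonical form for graphs in quasipolynomial time. STOC 2019.
2. S. Badrinarayanan, R. Fernando, V. Koppula, A. Sahai, B. Waters. Output compression, MPC, and iO for Turing machines. ASIACRYPT 2019.
3. B. Barak, O. Goldreich, R. Impagliazzo, S. Rudich, A. Sahai, S. Vadhan, K. Yang. On the (im)possibility of obfuscating programs. *J. ACM* 59, 2012.
4. M. Bellare, V. T. Hoang, P. Rogaway. Foundations of garbled circuits. CCS 2012.
5. N. Bitansky, S. Goldwasser, A. Jain, O. Paneth, V. Vaikuntanathan, B. Waters. Time-lock puzzles from randomized encodings. ITCS 2016.
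6. N. Bitansky, O. Paneth. ZAPs and non-interactive witness indistinguishability from indistinguishability obfuscation. TCC 2015.
7. J. Cai, M. Fürer, N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12, 1992.
8. A. Chandra, D. Harel. Structure and complexity of relational queries. *JCSS* 25, 1982.
9. Y. Chen, J. Flum. On p-optimal proof systems and logics for PTIME. ICALP 2010.
10. U. Feige, D. Lapidot, A. Shamir. Multiple noninteractive zero knowledge proofs under general assumptions. *SIAM J. Comput.* 29, 1999.
11. S. Garg, C. Gentry, A. Sahai, B. Waters. Witness encryption and its applications. STOC 2013.
12. O. Goldreich. *Foundations of Cryptography*, Volume 1. Cambridge University Press, 2001.
13. M. Grohe. Query languages for machine-learning models. arXiv:2601.09381, 2026.
14. M. Grohe, C. Standke, J. Steegmans, J. Van den Bussche. Query languages for neural networks. ICDT 2025.
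15. M. Grohe, C. Standke, J. Steegmans, J. Van den Bussche. Recursive querying of neural networks via weighted structures. arXiv:2601.03201, 2026.
16. Y. Gurevich. Logic and the challenge of computer science. In *Current Trends in Theoretical Computer Science*, 1988.
17. S. Hirahara, R. Ilango. NP-hardness of the minimum circuit size problem from well-studied assumptions. FOCS 2025.
18. J. Holmgren. On necessary padding with IO. Cryptology ePrint Archive 2015/627.
19. P. Hubáček, D. Wichs. On the communication complexity of secure function evaluation with long output. ITCS 2015.
20. R. Ilango. Gödel in cryptography: effectively zero-knowledge proofs for NP with no interaction, no setup, and perfect soundness. FOCS 2025.
21. R. Impagliazzo, A. Wigderson. P = BPP if E requires exponential circuits. STOC 1997.
22. A. Jain, H. Lin, A. Sahai. Indistinguishability obfuscation from well-founded assumptions. STOC 2021.
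23. V. Koppula, A. B. Lewko, B. Waters. Indistinguishability obfuscation for Turing machines with unbounded memory. STOC 2015.
24. J. Krajíček, P. Pudlák. Propositional proof systems, the consistency of first order theories and the complexity of computations. *J. Symb. Logic* 54, 1989.
25. J. Messner. On optimal algorithms and optimal proof systems. STACS 1999.
26. A. Nash, J. Remmel, V. Vianu. PTIME queries revisited. ICDT 2005.
27. OpenAI. Choiceless polynomial time with counting does not capture polynomial time. Preprint, github.com/openai/math, 2026.
28. Z. Sadowski. On an optimal propositional proof system and the structure of easy subsets of TAUT. *Theor. Comput. Sci.* 288, 2002.
29. A. Sahai, B. Waters. How to use indistinguishability obfuscation: deniable encryption, and more. STOC 2014.
30. V. Shoup. New algorithms for finding irreducible polynomials over finite fields. *Math. Comp.* 54, 1990.
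31. M. Sudan, L. Trevisan, S. Vadhan. Pseudorandom generators without the XOR lemma. *JCSS* 62, 2001.

## A Proofs

### A.1 Proof of Lemma 3.3

Networks implement linear combinations, minima, maxima and absolute values with constant overhead. Put $x_d=x$ and, for $i=d-1,\dots,0$,
$$x_i=\min(x_{i+1},\,2^{i+1}-1-x_{i+1}).$$
Each step folds $\{0,\dots,2^{i+1}-1\}$ about its midpoint. Hence $|x_0|$ is the distance from $x$ to $\{0,\dots,2^d-1\}$.

Next put $y_d=x$ and
$$\beta_i=\min\big(1,\max(0,\,2(y_{i+1}-2^i)+3/2)\big),\qquad y_i=y_{i+1}-2^i\beta_i.$$
Always $\beta_i\in[0,1]$. If $x$ is within $1/4$ of an integer in $\{0,\dots,2^d-1\}$, the $\beta_i$ are its binary digits.

Evaluate the circuit on the $\beta_i$, using $1-u$, $\min$ and $\max$ for its gates. Call the result $\chi(x)\in[0,1]$. Then
$$\max(0,\Lambda(x_0)+\chi(x)-1)=\sum_{a\in S}\Lambda(x-a).$$
Indeed, both sides vanish if $\Lambda(x_0)=0$, and otherwise $\chi(x)$ is the correct Boolean value. It remains to add $2^k\Lambda(x-1/2)$. ∎

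### A.2 Proof of Lemma 4.3

(1) The string $H_t$ has density at least $1/3$. Decoding a block to the nearer of $0^h$ and $H_t$ is therefore correct if less than $1/6$ of the block is in error. So at most $6/100$ of the blocks are decoded wrongly.

For each $x$, the resulting bits, indexed by $y$, form a corrupted Hadamard codeword. Decoding to the nearest codeword is correct if less than $1/4$ of these bits are wrong. This holds for all but at most $24/100$ of the $x$.

We now know a polynomial of degree less than $n$ at $2n$ points, with fewer than $n/2$ errors. Reed–Solomon decoding recovers $Z$. The procedure depends only on $W$, which proves uniqueness.

(2) The polynomial of $Z$ is nonzero for at least half of the $x$. For each of these, the inner product is 1 for half of the $y$. So at least a quarter of the blocks of $\mathsf{Code}(Z)$ equal $H_t$. After adding $e$, each of them has density at least $1/3$ by (H2). ∎

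### A.3 Proof of Lemma 4.4

Write $\mathsf{Code}(Z)_j=\bigoplus_{i=1}^n g(j,i)Z_i$. The coefficient $g(j,i)$ is the product of $\langle x^{i-1},y\rangle$ with a bit of $H_t$, where $j$ determines $x$, $y$ and the position of that bit. The field can be constructed in time polynomial in $\log n\le k^2$ [30]. By hardwiring $H_t$, we can thus construct a circuit for $g$ in time $t^{O(1)}$, with an exponent independent of $a'$.

For $p:\{1,\dots,mn\}\to\{0,1\}$, $0\le j<m$ and $1\le i\le n$, define
$$\partial p(jn+i)=\begin{cases}p(jn+1)&\text{if } i=1,\\ p(jn+i)\oplus p(jn+i-1)&\text{if } i>1,\end{cases}$$
and let $\mathsf{end}(p)=(p(jn+n))_{j<m}$. Then $\bigoplus_i\partial p(jn+i)=\mathsf{end}(p)_j$, and $\mathsf{end}(G_K)=\mathsf{pad}(K)$. Put
$$S(jn+i)=\bigoplus_{i'\le i}g(j,i')Z_{i'}.$$
Then $\mathsf{end}(S)=\mathsf{Code}(Z)$. Moreover, $\partial S(jn+i)=g(j,i)Z_i$ is computed by combining $B$ with the circuit for $g$.

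The algorithm $\mathsf{Pack}$ obfuscates a circuit for $\partial(G_K\oplus S)$, taking its coins from $G_\rho$. All obfuscated circuits in this proof return 0 outside $\{1,\dots,mn\}$ and are padded to a common size.

The algorithm $\mathsf{Unpack}$ reads its argument as a circuit $\Pi$, using the zero circuit if it is malformed. It returns $(\bigoplus_i\Pi(jn+i))_{j<m}$. This gives (1) and (2).

For (3), first replace the coins of the obfuscator by uniform ones. For $1\le\tau\le mn+1$, let $S_{\ge\tau}$ and $S_{<\tau}$ agree with $S$ on the indicated positions and vanish elsewhere. The function $\partial S_{\ge\tau}$ vanishes before $\tau$, equals $S(\tau)$ at $\tau$, and equals $\partial S$ after $\tau$. Its circuit therefore needs only $\tau$ and one further hardwired bit. Consider
$$X_\tau=\Big(\mathsf{Obf}\big(\partial(G_K\oplus S_{\ge\tau})\big),\ \mathsf{end}(G_K\oplus S_{<\tau})\Big).$$
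By (C1), the real pair is indistinguishable from $X_1$. The last distribution is
$$X_{mn+1}=\big(\mathsf{Obf}(\partial G_K),\ \mathsf{pad}(K)\oplus\mathsf{Code}(Z)\big),$$
which we take as $\mathsf{PSim}(Z)$.

It remains to show $X_\tau\approx X_{\tau+1}$. Let $G^\beta$ be $G_K$ with its value at $\tau$ replaced by the bit $\beta$, implemented with the key punctured at $\tau$. Let $Y(\beta)$ be $X_\tau$ with $G^\beta$ in place of $G_K$. By (C1),
$$X_\tau\approx Y\big(G_K(\tau)\big),\qquad X_{\tau+1}\approx Y\big(G_K(\tau)\oplus S(\tau)\big),$$
since in each case the obfuscated functions and the second components coincide. By (C3), both right-hand sides are indistinguishable from $Y(\beta)$ with uniform $\beta$. There are $mn$ steps, which is quasi-polynomially many. ∎

### A.4 Proof of Lemma 4.6

Level $\ell$ can be checked directly in time polynomial in $t_\ell$ and $\|N\|$, by Lemmas 4.2 and 4.3. If $\|N\|>t_k$, we check every level and try all $2^k$ strings $\omega$ to see whether $c=\mathsf{Com}(1;\omega)$. This takes polynomial time.

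Otherwise, let $\ell$ be least with $\|N\|\le t_\ell$. Then $t_\ell\le2\max(k,\|N\|)$ is polynomial in $\|N\|$. We check levels $1,\dots,\ell$ directly and reject if one fails.

Let $(F,\Pi_{\ell+1},y,\pi)$ be the token found at level $\ell$. By condition 3 of Definition 4.5, the circuit $D_{\ell,F}$ accepts $N$. So alternative (ii) is false by (4.1), and the accepted proof $\pi$ implies alternative (i). Decrypting $y$ with the witness $N$ therefore gives a state $\sigma_{\ell+1}=(b,\omega,s')$ with
$$c=\mathsf{Com}(b;\omega),\qquad\Pi_{\ell+1}=\Pi_{\ell+1}(\sigma_{\ell+1}).$$

Compute its successors $\sigma_i$ and their keys. For $\ell<i\le k$, put
$$e_i=\widetilde R_i\oplus\mathsf{pad}(K_i^R),\qquad e_i'=\widetilde F_i\oplus G(K_i^F,h_i).$$

**Claim 1.** *Let $\ell<i\le k$ and suppose that $\Pi_i=\Pi_i(\sigma_i)$. Then level $i$ passes iff $e_i$ and $e_i'$ are sparse. If it passes, then $\Pi_{i+1}=\Pi_{i+1}(\sigma_{i+1})$.*

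*Proof of Claim 1.* Let $Z_i$ be the garbling used in $\Pi_i(\sigma_i)$. By Lemma 4.4(2), the string in condition 1 equals
$$\mathsf{Code}(Z\oplus Z_i)\oplus e_i.$$
Every block of $e_i$ is $t_i$-simple, because $\|N\|\le t_i$. By Lemma 4.3(2), condition 1 holds exactly if $Z=Z_i$ and $e_i$ is sparse.

Since $M$ does not halt on $k$, the program $A_i(\sigma_i)$ prints a token, and $\mathsf{Eval}(Z_i)$ is that token. It satisfies condition 2, its table is $G(K_i^F,h_i)$, and its package is $\Pi_{i+1}(\sigma_{i+1})$. Condition 3 thus says that $e_i'$ is sparse. This proves the claim.

By induction on $i$, the query accepts $N$ iff $b=1$ and all $e_i,e_i'$ are sparse. From $N$ and the keys we can construct circuits for these strings in polynomial time, and then apply Lemma 4.2(2).

For $N=N_k(b,\omega,s)$, the garblings from the construction satisfy all three conditions, with all-zero strings in conditions 1 and 3. So every level passes, and the answer is $b$. ∎

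### A.5 Proof of Lemma 4.7

Let $L$ be least such that $M$ halts on $k$ within $t_L$ steps. Then $t_L$ is quasi-polynomial, and $L\le k$ for all large $k\in I$. Let $s_{L+1}$ be the last component of $\sigma_{L+1}$, and let $c=\mathsf{Com}(b;\omega)$. For $\ell\le L$, put
$$V_\ell=\big(\Pi_\ell(\sigma_\ell),\,F_\ell,R_\ell,\dots,F_L,R_L,\,s_{L+1}\big),$$
with the rows written out in full. This string depends only on $\sigma_\ell$ and has quasi-polynomial length.

From $(c,V_1)$ we construct a circuit for all rows of $N_k(\sigma)$. It uses table lookup up to level $L$, and derives the keys of the higher levels from $s_{L+1}$. Lemma 3.3 turns it into the required network $N_k^*(\sigma)$.

Fix $b$ and $\omega$. Let $\mathcal V_\ell$ be the distribution of $V_\ell$ when $\sigma_\ell=(b,\omega,s)$ with $s$ uniform. We show by downward induction that $\mathcal V_\ell$ is indistinguishable from a distribution sampled from $c$ alone, in quasi-polynomial time. The lemma then follows from (C2).

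We begin with three changes to $\mathcal V_\ell$.

1. Replace $(s',K^F,K^R,\rho,r,v)$ by independent uniform strings, using (C3). The seed $s$ has no other use. In particular, it is not part of the program $A_\ell$.
2. Replace the package and pad of level $\ell$ by $\mathsf{PSim}(Z)$, where $Z$ is the garbling of $A_\ell$. Lemma 4.4(3) applies because $K^R$ and $\rho$ occur nowhere else.
3. The key $r$ is now used only to produce the string $Z$. By (C6), replace $Z$ by $\mathsf{GSim}(z)$, where $z$ is the output of $A_\ell$.

If $\ell=L$, then $z$ is empty. The distribution is now independent of $b$ and $\omega$, which proves the base case.

If $\ell<L$, then $z$ is a token $(F,\Pi,y,\pi)$ with $F=F_\ell$. We make four more changes.

4. The key $v$ now only supplies the coins for $y$ and $\pi$. Replace these by uniform coins.
5. The key $K^F$ is now used only to produce the string $F$. Replace $F$ everywhere by a uniform string, and then by $H_{t_\ell}\oplus G(K,h_\ell)$ for a fresh key $K$. Both changes are justified by (C3).
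6. Both alternatives of $\Psi_\ell$ now hold. By (C5), make $\pi$ from the witness $K$ for (ii).
7. The coins of $y$ are now used only for $y$, and $D_{\ell,F}$ is unsatisfiable by (4.1). By (C4), replace $y$ by an encryption of zeros.

The resulting distribution can be sampled from $c$ and one sample of $\mathcal V_{\ell+1}$, in additional time polynomial in $t_L$. That sample supplies $\Pi=\Pi_{\ell+1}(\sigma')$, the later rows, and $s_{L+1}$. Its state $\sigma'=(b,\omega,s')$ has a uniform seed by step 1, so the induction hypothesis applies.

There are at most $7k$ changes in total, all on objects of quasi-polynomial size. ∎

### A.6 Proof of Theorem 5.1

Call a set of unsatisfiable formulas *easy* if it is in P. We use Sadowski's theorem [28]: a p-optimal proof system exists iff there is a recursive enumeration of clocked polynomial-time machines whose languages are exactly the easy sets.

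It suffices to enumerate, by such machines, easy sets such that every easy set is contained in one of them. We can then intersect them with the languages of all clocked polynomial-time machines.

#### From a proof system to a language

Let $E$ be any clocked polynomial-time algorithm. We describe a polynomial-time search that takes networks $N,N'$ with $E(N)\ne E(N')$ and looks for a point where $g=f^{N'}-f^N$ is nonzero.

Each linear piece of $g$ has rational coefficients of polynomial length. So we can compute a power of two $J$, of polynomial length, with the following properties: all breakpoints lie in $(-J,J)$, they are more than $4/J$ apart, and $|g|\le J$ at each of them.

First try the points $\pm J$ and $\pm2J$. If $g$ vanishes at all four, it vanishes outside $(-J,J)$, and $|g|\le J$ everywhere.

For a multiple $\theta$ of $1/J$, let $r_\theta(x)=J^2\max(0,\theta-x)$. Construct a network $N_\theta$ for
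$$f^N+\max\big(-r_\theta,\min(g,r_\theta)\big).$$
It agrees with $N'$ for $x\le\theta-1/J$, and with $N$ for $x\ge\theta$. In particular, $N_{-J}$ is equivalent to $N$ and $N_{2J}$ is equivalent to $N'$.

If $E(N_{-J})=E(N_{2J})$, the search fails. Otherwise, binary search finds $\theta$ with $E(N_\theta)\ne E(N_{\theta+1/J})$. We then try the four points $\theta\pm1/J$ and $\theta\pm2/J$.

If $E$ is model-agnostic, the search succeeds. Indeed, the two networks found compute different functions, so $g$ is nonzero somewhere in $(\theta-1/J,\theta+1/J)$. The interval $[\theta-2/J,\theta+2/J]$ contains at most one breakpoint, so $g$ cannot vanish at all four points.

Construct in time $n^{O(1)}$ a formula $\psi_{E,n}$, of length at least $n$, that is unsatisfiable iff the search succeeds on all pairs of size at most $n$ that $E$ separates. If $E$ is model-agnostic, these formulas form an easy set.

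For every $E$ and every enumerated easy set $U$, define an algorithm $E_U$. On input $N$, it looks for the least $n_0\le\|N\|$ with $\psi_{E,n_0}\notin U$.

- If there is none, it returns $E(N)$.
- Otherwise, let $X$ be the set of points found by the search on pairs of size less than $n_0$. It accepts iff $N$ agrees on $X$ with some network of size less than $n_0$ that $E$ accepts.

If $U$ contains all $\psi_{E,n}$, then $E$ is model-agnostic and $E_U$ decides the same query in polynomial time. If not, let $n_0$ be the least exception. The search succeeds on all separated pairs of size less than $n_0$, so the second rule agrees with $E$ on those networks. Thus $E_U$ agrees with the second rule on *all* networks. That rule is model-agnostic, and it takes polynomial time because $n_0$ is a constant.

The algorithms $E_U$ therefore form a complete unclocked language.

#### From a language to a proof system

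We need one further consequence of Assumption C, the machine-hiding encodings of [23]. Let $P$ be a program that prints $k$ bits within $T_0$ steps. One can sample a string $\mathsf{RE}(P,T_0)$ in time polynomial in $k$, $|P|$ and $\log T_0$, with these properties:

- with probability at least $0.99$, the output of $P$ can be recovered from it in time polynomial in $k$, $|P|$ and $T_0$;
- for quasi-polynomial $T_0$, programs of equal length and equal output have indistinguishable encodings.

Here we pad running times to be equal and encode the output bits separately. The construction uses obfuscation, one-way functions and injective pseudorandom generators. Its security loss is polynomial in $k$ and $T_0$.

Let $k$ and $t$ be powers of two with $k_0\le k\le t\le2^k$, and let $\varphi$ be a formula of length at most $k$. For $F\in\{0,1\}^h$, let $\Phi(F)$ be the NP statement
$$\varphi\text{ is satisfiable, or }F=H_t\oplus G(K,h)\text{ for some }K.$$
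Let $T_0$ be a fixed power of $t$ that suffices to compute $H_t$ and then print $k$ bits. Garblings below use another fixed power $T_1$ of $t$, large enough for the programs we describe. We increase $k_0$ as necessary.

For an easy set $S$, define a model-agnostic query $Q_S$. A network must have parameter $k$, and row 0 must begin with a fixed-length encoding of such a pair $(\varphi,t)$. Read a table $F$ from row 1 and a string $Z$, of the length of a garbling, from row 2. Accept iff $\varphi\in S$ and $\mathsf{Eval}(Z)$ is an accepted proof of $\Phi(F)$.

If $N$ is accepted, then $\varphi$ is unsatisfiable, so $F=H_t\oplus G(K,h)$ for some $K$. As $H_t$ is not $t$-simple, this forces $\|N\|>t$. Hence $Q_S$ is in polynomial time: reject if $\|N\|\le t$, and otherwise follow the definition.

We use two kinds of random network, both with parameter $k$ and with $(\varphi,t)$ in row 0.

- The large network $Y$ stores explicit tables. They are $F=H_t\oplus G(K,h)$ and $Z=\mathsf{GSim}(\pi)$, where $\pi$ proves $\Phi(F)$ from the uniform key $K$.
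- For $w\in\{0,1\}^k$, sample $y=\mathsf{RE}(P_w,T_0)$, where $P_w$ prints $w$. Choose uniform $K,v,r$, and let $F=G(K,h)$. Let $A$ be the program that decodes $y$ and, if the result satisfies $\varphi$, prints a proof of $\Phi(F)$ made from it with coins from $G_v$. Otherwise $A$ prints nothing. The small network $X_w$ computes the rows $F$ and $\mathsf{Garble}(A,T_1;r)$ from $y$ and the keys.

The network $X_w$ can be constructed in time $k^{O(1)}$, with an exponent independent of $t$.

Now let $\mathcal L$ be a complete unclocked language. For $E\in\mathcal L$ and $d\ge1$, define an algorithm $U_{E,d}$ on formulas. Given $\varphi$, it takes the least power of two $k\ge\max(|\varphi|,|E|,2^d,k_2)$ and sets $t=k^{\kappa d}$. The absolute constants $\kappa$ and $k_2$ are chosen below. It accepts iff both of the following hold for all coins in a multiset $\mathcal P_s$, where $s\ge100$ bounds the circuit sizes of the two experiments:

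- **(a)** $E$ accepts $Y$ within $\|Y\|^d$ steps;
- **(b)** $E$ rejects $X_{0^k}$ within $\|X_{0^k}\|^d$ steps.

A polynomial time bound for $U_{E,d}$ is computable from $E$ and $d$.

Given an easy set $S$, choose $E\in\mathcal L$ and $d$ such that $E$ decides $Q_S$ in time $\|N\|^d$. For $\varphi\in S$, condition (a) always holds. So does (b), since $\|X_{0^k}\|\le t$ for large $\kappa$. Thus $U_{E,d}$ accepts all of $S$.

**Claim 2.** *For suitable $\kappa$ and $k_2$, no $U_{E,d}$ accepts a satisfiable formula.*

*Proof of Claim 2.* Suppose that $w$ satisfies $\varphi$ and $U_{E,d}$ accepts $\varphi$. By (H1), each of (a) and (b) holds with probability at least $0.99$ over uniform coins.

Let $X_w^*$ store the rows of $X_w$ as explicit tables, in the same format as $Y$. Apart from the decoding error of at most $0.01$, we have $X_w^*\approx Y$. To see this, simulate the garbling by (C6) and make the prover's coins uniform. Then replace $F$ by $H_t\oplus G(K,h)$ using (C3), and switch the witness using (C5).

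Hence $E$ accepts $X_w^*$ with probability at least $0.9$. Being model-agnostic, it accepts $X_w$ with the same probability, however long it takes to do so.

Consider the following test on an encoding $y$: build the small network from $y$, and check whether $E$ rejects it within the time allowed in (b). This is a randomised circuit of size $k^{O(d)}$. It succeeds with probability at least $0.99$ on encodings of $P_{0^k}$, and at most $0.1$ on encodings of $P_w$.

For $j<h$, let $P^{(j)}$ compute $H_t$, and print $w$ if bit $j$ is 1 and $0^k$ otherwise. All these programs are padded to the same length. The encoding of $P^{(j)}$ can be sampled from $j$ in time $k^{O(1)}$, and it is indistinguishable from that of $P_w$ or $P_{0^k}$, respectively.

Applying the test to this encoding determines bit $j$ of $H_t$ with error at most $0.2$. Taking a majority of $O(k^2)$ trials and fixing the coins gives a circuit of size $k^{O(d)}$ for $H_t$. The implicit constant does not depend on $\kappa$. For large $\kappa$ this size is at most $t$, contradicting (H2).

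Since $|E|\le k$ and $d\le\log k$, all objects and distinguishers in this argument have size $k^{O(\log^2k)}$. A single threshold $k_2$ therefore makes every indistinguishability step valid for all $E$, $d$ and $\varphi$, and also ensures $t\le 2^k$. This proves the claim.

The algorithms $U_{E,d}$ enumerate easy sets, and every easy set is contained in one of them. By Sadowski's theorem, a p-optimal proof system exists. ∎
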